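\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\Wh}{\mathrm{Wh}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}
\title{Genus-one knots whose top knot Floer homology\\ has rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Ghiggini determined the genus-one knots whose top knot Floer homology group has rank one, and Baldwin and Sivek determined those for which it has rank two. We settle rank three: up to mirror image there are exactly nine such knots. As a corollary, knot Floer homology detects the twist knot $7_2$, the pretzel knot $P(-3,5,5)$ and two further twisted Whitehead doubles of the trefoil, and it detects $8_1$ up to mirror image.
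\end{abstract}

\section{Introduction}

Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OSknots} and to Rasmussen \cite{Ra}, assigns a graded vector space $\HFK(K,i)$ to each knot $K\subset S^3$ and each integer $i$. We use coefficients in $\F=\Z/2$, and write $\F_{(m)}$ for a copy of $\F$ in degree $m$. The largest $i$ with $\HFK(K,i)\neq0$ is the genus of $K$ \cite{OSgenus}.

If $K$ has genus one, then
\[ \Delta_K(t)=at+(1-2a)+at^{-1}, \]
where $a=a(K)$ is the Euler characteristic of the top group $\HFK(K,1)$. Two theorems describe the knots for which this group is small.

\begin{thm}[Ghiggini \cite{Gh}]\label{one}
A genus-one knot has top group of rank one if and only if it is fibred, that is, a trefoil or the figure-eight knot.
\end{thm}

Ni \cite{Ni1} extended the detection of fibredness to every genus. Let $U$ be the unknot, $T$ the right-handed trefoil, and $\Wh^\pm(C,n)$ the $n$-twisted Whitehead double of $C$ with positive or negative clasp.

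\begin{thm}[Baldwin--Sivek \cite{BS}]\label{two}
Up to mirror image, the genus-one knots with $\dim\HFK(K,1;\Q)=2$ are $5_2$, $15n_{43522}$, $\Wh^\pm(T,2)$ and the pretzel knots $P(-3,3,2n+1)$.
\end{thm}

In this article we solve the next case. Two of the knots which appear need a description. Let $K_2$ be $15n_{43522}$, mirrored so that its top group lies in degree $0$ \cite[Table 1]{BS}. It has a unique genus-one Seifert surface, on which the self-linking form is $\pm(x^2+xy+2y^2)$. Hence exactly one curve $\omega$ on this surface, up to isotopy, has framing $\pm1$. Regard the surface as an annulus around $\omega$ with one band attached. Inserting a full twist into the band changes $a$ by $\pm1$. We call the two resulting knots $K_1$ and $K_3$, labelled so that $a(K_j)=j$.

\begin{thm}\label{main}
A genus-one knot $K\subset S^3$ has $\dim\HFK(K,1)=3$ if and only if $K$ or its mirror image is one of the nine knots below. No two of them are equivalent, even up to mirror image.
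\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|r|l}
K & a & \HFK(K,1)\\ \hline
7_2=\Wh^+(U,-3) & 3 & \F^3_{(0)}\\
8_1=\Wh^+(U,3) & -3 & \F^3_{(1)}\\
P(-3,5,5) & -1 & \F^2_{(1)}\oplus\F_{(2)}\\
\Wh^+(T,1) & -1 & \F^2_{(-1)}\oplus\F_{(0)}\\
\Wh^+(T,3) & -3 & \F^2_{(-1)}\oplus\F_{(1)}\\
\Wh^-(T,1)\text{ and }K_1 & 1 & \F^2_{(0)}\oplus\F_{(1)}\\
\Wh^-(T,3)\text{ and }K_3 & 3 & \F^2_{(0)}\oplus\F_{(2)}
\end{array}
\]
\end{thm}

Thus the list is finite in rank three, although it is infinite in rank two. Knot Floer homology is known to detect the unknot \cite{OSgenus}, the trefoils and the figure-eight knot \cite{Gh}, the cinquefoils \cite{FRW}, and the knots $5_2$ and $\Wh^+(T,2)$ \cite{BS}. We add the following.

\begin{cor}\label{detect}
Knot Floer homology detects each of $7_2$, $P(-3,5,5)$, $\Wh^+(T,1)$ and $\Wh^+(T,3)$, and each of their mirror images. It detects $8_1$ up to mirror image.
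\end{cor}

Like Baldwin--Sivek \cite{BS} and Li--Ye \cite{LY}, we begin by using Juh\'asz's polytope to find product annuli in the complement of a Seifert surface. In rank two the polytope is a segment, and this forces the annuli to exist. In rank three it may be a triangle, which is the new difficulty. A symmetry of the torsion still provides one annulus, but a triangle can reappear after cutting along it, and it does so for $P(-3,5,5)$ and $K_1$. We control this case by showing that the core of the annulus has an L-space surgery. In the remaining case we use the cyclic surgery theorem, as \cite{BS} does, but we replace the analysis of $3$-braids there by a genus-one Heegaard diagram.

We do not treat rank four or more, where the first annulus is no longer forced. In particular, we do not know whether every knot with the knot Floer homology of $P(p,q,r)$, for $p,q,r$ positive and odd, is itself such a pretzel knot. Theorems \ref{one}, \ref{two} and \ref{main} give this for $a=1$, $2$ and $3$.

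\section{Overview of sutured Floer theory}

\subsection{Sutured Floer homology}
Let $(N,\gamma)$ be a balanced sutured manifold, with $\partial N=R_+\cup\gamma\cup R_-$. The vector space $SFH(N)$ is graded by an affine space over $H_1(N)$. Its \emph{support} is the set of gradings in which it is non-zero. A \emph{product annulus} is a properly embedded annulus with one boundary curve in $R_+$ and one in $R_-$. We call $N$ \emph{reduced} if every incompressible product annulus is parallel to a component of $\gamma$.

\begin{thm}[Juh\'asz \cite{J1,J2,J3}]\label{juhasz}
Let $N$ be connected, irreducible and balanced, with $H_2(N)=0$.
\begin{enumerate}
\item $N$ is taut if and only if $SFH(N)\ne0$. It is a product if and only if $\dim SFH(N)=1$.
\item Decomposing along an incompressible product annulus whose boundary curves are non-zero in $H_1(R_\pm)$ preserves $SFH$. For a disjoint union, $SFH$ is the tensor product.
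\item If $N$ is taut, it becomes reduced after decomposing along finitely many disjoint incompressible product annuli.
\item If $N$ is reduced and $\dim SFH(N)$ is prime, the support affinely spans $H_1(N;\R)$.
\item A solid torus with two sutures of winding number $p\ge1$ has $\dim SFH=p$.
\item If $N$ is the complement of a minimal genus Seifert surface $F$ of a knot $K$, then $SFH(N)\cong\HFK(K,g(K))$. If this has dimension less than $4$, then $F$ is unique up to isotopy.
\end{enumerate}
\end{thm}

In (4), primality implies that $N$ is horizontally prime, so its polytope has full dimension \cite{J2}. The groups at the vertices have positive rank over $\Z$, so the statement holds over $\F$. Note that a compact $3$-dimensional submanifold of $S^3$ with connected boundary is irreducible, has $H_2=0$, and has torsion-free $H_1$.

We write $N[s]$ for the result of attaching a $2$-handle to $N$ along a curve $s$. Suppose that $s$ is a suture and that $N[s]$, with the remaining sutures, is balanced and has $H_2=0$. A Heegaard diagram for $N[s]$ is obtained by capping one boundary circle of a diagram for $N$. The multiplicity at the cap filters the complex, giving a spectral sequence
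\begin{equation}\label{ss}
SFH(N)\Longrightarrow SFH(N[s])
\end{equation}
which respects the grading by $H_1(N)/\langle s\rangle$.

\subsection{Torsion}
We write $\doteq$ for equality up to a sign and a monomial. Let $\tau$ denote the Reidemeister torsion associated with a homomorphism to a free Abelian group, normalised so that $\tau(S^1)\doteq(t-1)^{-1}$. A torus has torsion $1$ whenever the homomorphism is non-trivial. If the boundary of a $3$-manifold $E$ consists of tori, then $\tau(E)$ is symmetric under inversion of the variables, up to $\doteq$; see \cite{Tu}.

By Friedl, Juh\'asz and Rasmussen \cite{FJR}, the graded Euler characteristic of $SFH(N)$ is $\tau(N,R_-)$. This is the determinant of a square matrix over the group ring. Its coefficients add up to $\pm|H_1(N,R_-)|$, or to $0$ if that group is infinite.

\subsection{Knots in rational homology spheres}\label{ss:knots}
Let $k$ be a knot in a rational homology sphere $Y$, with exterior $E$ and meridian $\sigma$. Then $\HFK(Y,k)$ is the sutured Floer homology of $E$ with two meridional sutures. Its Euler characteristic is
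\[ \chi_k\doteq(\sigma-1)\tau(E). \]
We use three standard facts \cite{OSrat,Ni2}.
\begin{itemize}
\item The graded dimension of $\HFK(Y,k)$ is centrally symmetric.
\item $\dim\HFK(Y,k)\ge\dim\HF(Y)\ge|H_1(Y)|$, and setting $\sigma=1$ in $\pm\chi_k$ gives the sum of the elements of $H_1(Y)$.
\item Knot Floer homology detects the rational genus. In particular, if $E$ is irreducible, $H_1(E)=\Z$, and the support consists of $|H_1(Y)|$ consecutive gradings, then $E$ is a solid torus.
\end{itemize}
As usual, $Y$ is an \emph{L-space} if $\dim\HF(Y)=|H_1(Y)|$.

\begin{lemma}[see \cite{BVV}]\label{rankthree}
Suppose that $Y$ is an integral homology sphere, $E$ is irreducible, and $\dim\HFK(Y,k)=3$. Then $k$ is fibred of genus one, and $\Delta_k=t-1+t^{-1}$.
\end{lemma}
\begin{proof}
The genus $g$ is positive, since otherwise $E$ is a solid torus. By symmetry there is one generator in each of the gradings $g,0,-g$. So $k$ is fibred \cite{Ni1}, and the group in grading $g-1$ is non-zero \cite{BVV}. Hence $g=1$, and $\Delta_k(1)=1$ determines the signs.
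\end{proof}

Fix $n\geq1$ and put $\sigma=t^n$. Call a Laurent polynomial in $t$ \emph{simple} if it is a sum of $n$ powers of $t$ whose exponents are distinct modulo $n$. If $P(1)=1$, then $P(\sigma)$ is congruent modulo $(\sigma-1)^2$ to exactly one power of $\sigma$, namely $\sigma^{P'(1)}$. Hence two simple polynomials which are congruent modulo $(\sigma-1)^2$ are equal. This kind of comparison, and the next lemma, go back to Hedden \cite{HeBerge} and Rasmussen \cite{RaLens}.

\begin{lemma}\label{lspace}
Suppose that $n$-surgery on a knot $c\subset S^3$ of genus $g$ is an L-space, and let $k$ be the dual knot. Then $n\ge2g-1$.
\begin{enumerate}
\item If $n\ge2g$, then $\chi_k\doteq S$ with $S$ simple.
\item If $n=2g-1$, then $\chi_k\doteq S+(\sigma-1)^2$ with $S$ simple. If also $n\ge3$, the exponents of $S$ lie in $[2,2n-2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every positive L-space slope, integral or not, is at least $2g-1$ \cite{OSrat}. By \cite{OSlens}, $t^g\Delta_c(t)/(1-t)=\sum_{i\in\Gamma}t^i$, where $\Gamma\subset\Z_{\ge0}$ contains $0$ and all $i\ge2g$. If $g\geq1$ then $2g-1\notin\Gamma$, and by \cite{HW} also $1\notin\Gamma$ and $2g-2\in\Gamma$.

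Now $\chi_k\doteq(1-\sigma)\sum_{i\in\Gamma}t^i$. The residue class of $i\in[0,n-1]$ contributes $t^i$ or $t^{i+n}$, unless $i=0$ and $n=2g-1$. In that case it contributes $1-\sigma+\sigma^2=\sigma+(\sigma-1)^2$. If $n=2g-1\ge3$, the classes of $1$ and $n-1$ contribute $t^{n+1}$ and $t^{n-1}$, which gives the last claim.
\end{proof}

\section{Product annuli and lens spaces}

Let $K$ be a genus-one knot with $a\neq0$, and let $F$ be a genus-one Seifert surface. Put $Z=F\times[-1,1]$. Let $M$ be the closure of $S^3\setminus Z$, with suture $K$. The maps $H_1(R_\pm)\to H_1(M)$ are given by a Seifert matrix and its transpose. They are therefore injective, with cokernel of order $|a|$.

\subsection{Splitting the complement of the Seifert surface}\label{ss:split}

\begin{dfn}
A \emph{splitting} is a decomposition $M=X\cup W$ along two product annuli with non-separating boundary curves, such that $R_\pm(X)$ are pairs of pants and $R_\pm(W)$ are annuli. We call the sutures of $X$ $s_1$, $s_2$ and $s_3=K$. The boundary of $W$ is a torus with two sutures, whose slope we call $\sigma$.
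\end{dfn}

\begin{prop}\label{split}
If $\dim\HFK(K,1)=3$, then $M$ has a splitting of one of the following types.
\begin{enumerate}
\item[(I)] $X$ is a product and $\dim SFH(W)=3$.
\item[(II)] $W$ is a product, $X$ is reduced, and $SFH(X)\cong\F^3$ is supported at three non-collinear points of $H_1(X)\cong\Z^2$.
\end{enumerate}
\end{prop}
\begin{proof}
Here $a$ is odd, hence non-zero. The boundary of $M[K]$ consists of two tori $T_\pm$. The pairs $(M,R_-)$ and $(M[K],T_-)$ have the same relative chain complex. Hence $\chi(SFH(M))\doteq\tau(M[K])$ is symmetric. If $M$ were reduced, Theorem \ref{juhasz}(4) would make this polynomial a signed sum of three non-collinear monomials, which is not symmetric. So $M$ contains an incompressible product annulus $A$ which is not parallel to the suture.

By the injectivity above, the two curves of $\partial A$ are both non-separating or both parallel to $K$. In the second case, $A$ and an annulus around $K$ in $\partial M$ form a torus bounding a submanifold $W'\subset M$, and $K\subset\partial W'$ bounds $F$ outside $W'$. If $W'$ is a solid torus, $K$ is a longitude of it, so $A$ is parallel to the suture. Otherwise the outside of $W'$ is a solid torus with meridian $K$, so $K$ is trivial. Thus the curves of $\partial A$ are non-separating.

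Decompose $M$ along $A$ to get $X_0$. Then $R_\pm(X_0)$ are pairs of pants and $\dim SFH(X_0)=3$. As this is odd, $H_1(X_0,R_-)$ is finite, so the three sutures are pairwise independent in $H_1(X_0)$. Hence any incompressible product annulus in $X_0$ has both boundary curves parallel to the same suture, and it cuts off a piece with torus boundary. When that suture is $K$, the piece is a collar by the previous paragraph.

Apply Theorem \ref{juhasz}(3) to $X_0$. Let $X$ be the reduced component whose $R_\pm$ are pairs of pants, and let $W$ be the rest of $M$. This is a splitting with $\dim SFH(X)\cdot\dim SFH(W)=3$. Parts (1) and (4) of Theorem \ref{juhasz} finish the proof.
\end{proof}

We now fix notation for an arbitrary splitting. The annulus containing $s_1$ has boundary curves $\alpha_\pm\times\{\pm1\}$, where $\alpha_\pm\subset F$. Orient both like $s_1$, and put
\[ q=|\alpha_+\cdot\alpha_-|. \]
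Then $q\ge1$. Otherwise the annulus would close up through $Z$ to a closed surface in $S^3$ meeting some curve on $F$ exactly once.

Let $V$ be the closure of $S^3\setminus W$. Then $V=X\cup_QZ$, where $Q=X\cap Z$ is a four-holed sphere with boundary slope $\sigma$. Filling $V$ along $\sigma$ caps off $Q$, so
\begin{equation}\label{sum}
V(\sigma)=Y\#L.
\end{equation}
Here $Y$ is $X[s_1][s_2]$ capped with a ball, and $L$ is $Z[\alpha_+\times\{1\}][\alpha_-\times\{-1\}]$ capped with a ball. Thus $L$ is a lens space with $|H_1(L)|=q$, or $S^3$ if $q=1$.

Choose essential arcs $\delta_\pm\subset F$ such that $\delta_\pm\times\{\pm1\}\subset Q$. Join their ends by two arcs in $\partial F\times[-1,1]$ to form a curve $\lambda\subset Q$. Do this so that $\lambda$ separates the two boundary circles adjacent to $s_1$ from those adjacent to $s_2$. Then $\lambda$ meets $K$ twice, it is null-homologous in $X$, and it is homologous to $\pm(\alpha_+-\alpha_-)$ in $Z$. If $X$ is a product, we take $\lambda$ to be the boundary of a product disc, and then $V\cong Z[\lambda]$.

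The manifold $Z[\lambda]$ has a genus-one Heegaard diagram. Slide the ends of $\delta_-$ along $\partial F$ until the two joining arcs are vertical. Cap $F$ with a disc $D$, connect the common ends of $\delta_\pm$ by an arc in $D$, and put points $z,w\in D$ on the two sides of that arc. This closes $\delta_\pm$ to curves $\hat\alpha_\pm$. When oriented parallel to $\alpha_\pm$, they cross $D$ in the same direction.

The diagram $(F\cup D,\hat\alpha_+,\hat\alpha_-,z,w)$ describes a knot $b\subset L$. Its exterior is obtained from $Z$ by attaching a $1$-handle across $D$ and $2$-handles along $\hat\alpha_\pm$. Cancelling the $1$-handle identifies this exterior with $Z[\lambda]$. The meridian of $b$ is $\sigma$, and $K=\partial D$.

Let $h_\pm\in H_1(L)$ be the class of a curve on $F\cup D$ with intersection number $+1$ with $\alpha_\pm$. These are the cores of the two Heegaard solid tori. The knot $b$ runs from $z$ to $w$ avoiding $\hat\alpha_+$, and returns avoiding $\hat\alpha_-$. Closing both paths across $D$ gives
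\begin{equation}\label{class}
[b]=\pm(h_+-h_-).
\end{equation}

\subsection{Splittings in which $X$ is a product}

Suppose that $X$ is a product. Then $Y=S^3$, and $\sigma$ is $|a|$ times a generator of $H_1(W)$, because $H_1(W,R_-)\cong H_1(M,R_-)$.

The group $H_1(V)=H_1(F)/\langle\alpha_+-\alpha_-\rangle$ is infinite cyclic. So $H_1(F)$ has a basis $e,f$ with
\[ \alpha_+=xe+qf,\qquad\alpha_-=(x-1)e+qf. \]
Both $x$ and $x-1$ are prime to $q$, so $q$ is odd. Changing $f$ alters $x$ by any multiple of $q$, and reversing the orientation of $F$ replaces $x$ by $1-x$.

The curves $\alpha_\pm\times\{\pm1\}$ are homologous in $M$. Hence the Seifert form satisfies $\theta(\alpha_+,v)=\theta(v,\alpha_-)$ for all $v$. Take $v=e$ and $v=f$, and use $\theta(e,f)-\theta(f,e)=\pm1$. For some integer $y$ we get
\begin{equation}\label{seifert}
\theta=\pm\begin{pmatrix}q&1-x\\-x&y\end{pmatrix},\qquad a=qy-x(x-1).
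\end{equation}

The next proposition makes no assumption on the rank.

\begin{prop}\label{pattern}
Suppose that $X$ is a product and $W$ is not. Then either $V$ is a solid torus, or $|a|=2$ and $q=11$. If $V$ is a solid torus, then $q$ divides $a+2$, and $q$ determines the triple $(V,K,\sigma)$ up to a possibly orientation-reversing diffeomorphism.
\end{prop}
\begin{proof}
Suppose that $V$ is not a solid torus. Then $W$ is one, and $V$ is the exterior of its core. The slope $\sigma$ is $\pm q/|a|$, and $|a|\ge2$ since $W$ is not a product. By \eqref{sum}, the cyclic surgery theorem \cite{CGLS} and \cite{Mo}, the core is an $(r,\pm s)$ torus knot with $r,s\geq2$, and $q=|a|rs\pm1$.

The Seifert fibration of $V$ extends over $L$ with $b$ as a regular fibre. Its two exceptional fibres are the cores of a genus-one Heegaard splitting. In $H_1(L)=\Z/q$, generated by the meridian of the torus knot, these three fibres represent $rs$, $r$ and $s$. The Heegaard torus of a lens space is unique up to isotopy \cite{Bo}, so \eqref{class} gives
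\[ rs\equiv\pm r\pm s\pmod q. \]
Since $rs>r+s$, this forces $|a|rs-1\le q\le rs+r+s$. The only solution is $|a|=2$, $\{r,s\}=\{2,3\}$, $q=11$.

Now suppose that $V$ is a solid torus. Then $\partial V$ is a Heegaard torus of $L$, so $[b]$ is $\pm h_+$ or $\pm h_-$. The group $H_1(L)=\Z/q$ is generated by $f$. Up to a common sign, $h_+=x^{-1}f$ and $h_-=(x-1)^{-1}f$, and so $[b]=\pm(x(x-1))^{-1}f$. Therefore $x-1\equiv\pm1$ or $x\equiv\pm1$. As $x$ and $x-1$ are units, $x\equiv2$ or $x\equiv-1\pmod q$. We may thus take $x=2$, and \eqref{seifert} shows that $q$ divides $a+2$.

It remains to show that the pair $(\alpha_+,\alpha_-)$ determines the diagram together with the disc $D$. Identify $F\cup D$ with a flat torus in which $D$ is a small round disc. Isotope $\hat\alpha_\pm$ separately so that, outside $D$, they lie on straight circles through the centre of $D$. They then meet $q-1$ times outside $D$.

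Inside $D$ they are two arcs with alternating ends, each separating $z$ from $w$. Up to a diffeomorphism supported in $D$, such a pair is obtained from two diameters by applying $j$ half twists, exchanging $z$ and $w$, to one of them. With a suitable sign convention, the arcs meet $|2j+1|$ times when in minimal position in $D\setminus\{z,w\}$.

In the universal cover of the torus, two lifts of the curves either meet once or meet only inside one lift of $D$. So every bigon lies in $D$ and contains $z$ or $w$. Hence
\[ \dim\HFK(L,b)=q-1+|2j+1|. \]
By Theorem \ref{juhasz}(5) this equals $q$. So the two arcs meet once, and we can straighten both. The points $z$ and $w$ then lie in the two quadrants which are to the left of both curves and to the right of both curves. This diagram depends only on $(\alpha_+,\alpha_-)$, and hence only on $q$.
\end{proof}

The standard Seifert surface of $\Wh^\pm(C,n)$ has a splitting in which $X$ is a product, $V$ is a neighbourhood of $C$, and $\sigma$ is the $n$-framed longitude. Thus \emph{the triple with $q=1$ is the Whitehead pattern}.

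\begin{prop}\label{typeI}
Suppose that $M$ has a splitting of type (I). Up to mirror image, $K$ is $\Wh^+(U,\pm3)$, $\Wh^\pm(T,1)$, $\Wh^\pm(T,3)$, or at most one further knot. For that knot, $a=3$, $q=5$, and both $V$ and $W$ are solid tori.
\end{prop}
\begin{proof}
We have $|a|\in\{1,3\}$. By Proposition \ref{pattern}, $V$ is a neighbourhood of a knot $C$, and $q$ divides $a+2$. So $q=1$, or $(a,q)=(1,3)$, or $(a,q)=(3,5)$. The slope $\sigma$ on $C$ is $\pm a/q$. The dual knot of this surgery has knot Floer homology $SFH(W)\cong\F^3$.

Suppose that $|a|=1$. By Lemma \ref{rankthree}, $C$ is a trefoil, and we mirror so that $C=T$. The $\pm1/3$-surgeries on $T$ have $\HF$ of dimensions $5$ and $7$, so $q=1$. Hence $K=\Wh^\pm(T,n)$ with $n=\pm1$. For $n=-1$, Hedden's formula \cite[Theorem 1.2]{He} gives $\dim SFH(W)=5$. So $n=1$.

Suppose that $|a|=3$ and $C$ is non-trivial. The surgery is an L-space, and we mirror so that its slope is $3/q$. This slope is at least $2g(C)-1$, so $q=1$. In case (2) of Lemma \ref{lspace} with $n=3$, the polynomial $\chi_k$ has five terms, which is too many. So $g(C)=1$ and $C=T$, giving $K=\Wh^\pm(T,3)$.

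Finally suppose that $|a|=3$ and $C$ is trivial. If $q=1$ we get the twist knots. If $q=5$, the triple $(V,K,\sigma)$ is determined, and the meridian of $W$ is a longitude of $V$ at distance $3$ from $\sigma$. There is at most one such longitude, because $3\not\equiv-3\pmod5$.
\end{proof}

\subsection{Splittings in which $W$ is a product}

Throughout this subsection the splitting has type (II). Then $W$ is a neighbourhood of a knot $c\subset S^3$, and $\sigma$ is an integral slope on $c$. Put
\[ d=|H_1(Y)|=|H_1(X,R_-)|=|a|\in\{1,3\}. \]
By \eqref{sum}, after mirroring if necessary,
\[ S^3_n(c)=Y\#L,\qquad n=dq. \]
In particular $d$ and $q$ are coprime. Let $k_1\subset Y\#L$ be the dual knot, whose exterior is $V$. Each $X[s_i]$ is the exterior of a knot in $Y$, with meridional sutures. Let $k_0\subset Y$ be the knot with exterior $X[K]$.

\begin{lemma}\label{triangle}
The manifold $Y$ is an L-space, $X[K]$ is irreducible, and each $s_i$ is primitive in $H_1(X)$. Let $\rho$ be the generator of $H_1(X[K])$ with $\rho^d=\sigma$. Then $\chi_{k_0}\doteq G(\rho)$, where $G$ is as follows.
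\begin{enumerate}
\item If $d=1$, then $G=\rho-1+\rho^{-1}$, and $k_0$ is fibred of genus one.
\item If $d=3$, then $G=\rho^m+1+\rho^{-m}$ for some $m\ge1$ prime to $3$. If $m=1$, then $Y$ is a lens space.
\end{enumerate}
\end{lemma}
\begin{proof}
The manifold $M[K]$ is $S^3_0(K)$ cut along the capped-off Seifert surface, so it is irreducible \cite{Ga3}. Cutting it along an annulus gives $X[K]$, which is therefore irreducible. If $X[K]$ were a product, $S^3_0(K)$ would be a torus bundle and $K$ would be fibred \cite[Corollary 8.19]{Ga3}. So \eqref{ss} gives $\dim\HFK(Y,k_0)=3$.

Write $H=H_1(X)$ additively, and let $v_1,v_2,v_3$ be the points of the support. We have $s_1+s_2+s_3=0$, and $\Lambda=\langle s_1,s_2\rangle$ has index $d$ in $H$. Projecting $\chi(SFH(X))$ along any $s_i$ gives the Euler characteristic for a knot, which is symmetric.

Suppose that $d=1$. Then two vertices, say $v_1$ and $v_2$, have the same sign, and $v_3$ has the other. Only three directions give a symmetric projection: those of $v_1-v_3$, $v_2-v_3$ and $v_1+v_2-2v_3$. So some $s_i$ is parallel to $v_1-v_3$. Projection along it leaves dimensions $2$ and $1$ in two distinct gradings, which is not symmetric. Hence \eqref{ss} does not collapse, and $\dim SFH(X[s_i])=1$. So $Y$ is an L-space, and Lemma \ref{rankthree} gives (1).

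Suppose that $d=3$. Then $Y$ is an L-space, because $\dim\HF(Y)\le3$. All three signs agree, and the $v_i$ are distinct modulo $\Lambda$. The only symmetric projections are along the three medians. The medians $v_j+v_k-2v_i$ add up to zero, and this is their only linear relation. So, after relabelling,
\[ v_j+v_k-2v_i=ms_i\qquad(\{i,j,k\}=\{1,2,3\}) \]
for a single rational number $m$.

Then $m(s_1-s_2)=3(v_2-v_1)$ lies in $\Lambda$ but not in $3\Lambda$. Hence $m$ is an integer prime to $3$, and $u=(s_1-s_2)/3$ lies in $H$. Thus $s_1,u$ is a basis of $H$, and $s_2=s_1-3u$ and $s_3=3u-2s_1$ are primitive. Modulo $s_3$ we have $s_1=3\rho$, $u=2\rho$ and $v_2-v_1=2m\rho$, with $v_3$ at the midpoint. Replacing $m$ by $|m|$ gives the formula for $G$. If $m=1$, then $X[K]$ is a solid torus by Section \ref{ss:knots}.
\end{proof}

Let $t$ be the generator of $H_1(V)$ with $\sigma=t^n$. As $K$ is null-homologous in $V$, the map $H_1(X)\to H_1(V)$ factors through $H_1(X[K])$, and it sends $\rho$ to $t^q$. The next lemma is a version of Conway's formula for a sum of two tangles.

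\begin{lemma}\label{skein}
There are an integer $j$ and Laurent polynomials $P_0,\dots,P_{q-1},B$ over $\Z$, with $P_i(1)=1$, such that
\[ \chi_{k_1}\doteq G(t^q)\sum_{i=0}^{q-1}t^{di}P_i(\sigma)+t^j(\sigma-1)^2B(t^q). \]
If $d=3$, then $B(1)$ is prime to $3$.
\end{lemma}
\begin{proof}
We compute all torsions using the maps to $\langle t\rangle$. Up to simple homotopy, $Q$ is a graph, and $X$ is obtained from it by adding $r$ edges and $r+1$ two-cells $e_0,\dots,e_r$. Let $m_i$ be the minor of the relative boundary matrix which omits $e_i$. By Cramer's rule,
\[ \xi=\partial\sum_i(-1)^im_ie_i \]
is a $1$-cycle in $Q$, with coefficients in $\Z[\rho^{\pm1}]$.

Let $Z'\supset Q$ be a $2$-complex of Euler characteristic $-1$ over which the map to $\langle t\rangle$ extends. Expanding a determinant shows that $\tau(Z'\cup_QX)$ is the torsion of the chain complex of $Z'$ with one extra $2$-cell, whose boundary is $\xi$. This torsion is linear in $\xi$.

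The curves $K$ and $\lambda$ map trivially to $\langle t\rangle$. They therefore lift to cycles in the two-dimensional space $H_1(Q;\Q(\rho))$. Attaching discs to $Q$ along both curves gives an unknot exterior, with torsion $(\sigma-1)^{-1}\neq0$. So the two cycles form a basis, and we write $\xi=\xi_KK+\xi_\lambda\lambda$. Taking $Z'$ to be $Q$ with a disc attached along $K$, and then along $\lambda$, gives
\[ \xi_\lambda\doteq(\sigma-1)\tau(X[K])\doteq G(\rho),\qquad \xi_K\doteq(\sigma-1)\tau(X[\lambda]). \]
Now take $Z'=Z$. Since $Z[K]$ is a thickened torus, its torsion is $1$. Multiplying by $\sigma-1$, we obtain
\[ \chi_{k_1}\doteq G(t^q)\,\chi_b\pm t^j(\sigma-1)^2\tau(X[\lambda]). \]

By \eqref{sum}, $H_1(L)$ is the subgroup of $\langle t\rangle/\langle\sigma\rangle$ generated by $t^d$. So we can normalise $\chi_b$ to be a polynomial in $t^d$ which becomes the sum of the elements of this subgroup when $\sigma=1$. That is, $\chi_b=\sum_it^{di}P_i(\sigma)$ with $P_i(1)=1$.

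The manifold $X[\lambda]$ is the exterior of a link $\ell_1\cup\ell_2\subset Y$ with meridians $s_1,s_2$, and $H_1(X[\lambda])=H_1(X)$. Let $T_1$ be the boundary torus around $\ell_1$. Then $\tau(X[\lambda])\doteq\tau(X[\lambda],T_1)$ is a Laurent polynomial $\pm B(\rho)$, and
\[ |B(1)|=|H_1(X[\lambda],T_1)| \]
if this group is finite. The group is the quotient of $H_1(X)/\langle s_1\rangle\cong\Z$ by the longitude of $\ell_1$. The exterior of $\ell_1$ in $Y$ has torsion-free homology $H_1(X)/\langle s_2\rangle$, so by duality $\ell_1$ generates $H_1(Y)$. If $d=3$, its longitude is therefore not divisible by $3$ in $H_1(X)/\langle s_1\rangle$.
\end{proof}

\begin{lemma}\label{dq}
We have $d=1$ and $q=1$.
\end{lemma}
\begin{proof}
Since $Y\#L$ is an L-space, Lemma \ref{lspace} gives
\[ \chi_{k_1}\doteq S+\varepsilon(\sigma-1)^2 \]
with $S$ simple. Here $\varepsilon=1$ if $n=2g(c)-1$, and $\varepsilon=0$ otherwise.

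Suppose that $d=3$. Replace each $P_i(\sigma)$ by the power of $\sigma$ congruent to it modulo $(\sigma-1)^2$. This gives
\[ \sum_it^{3i}P_i(\sigma)=S_0+(\sigma-1)^2R(t), \]
where $S_0$ is a sum of $q$ powers of $t^3$ with exponents distinct modulo $n$. As $3\nmid mq$, the product $G(t^q)S_0$ is simple. By Lemma \ref{skein}, for some integer $l$,
\[ t^l\big(S+\varepsilon(\sigma-1)^2\big)=G(t^q)S_0+(\sigma-1)^2\big(G(t^q)R(t)+t^jB(t^q)\big). \]
The sign is correct because both sides equal $n$ at $t=1$.

The simple polynomials $t^lS$ and $G(t^q)S_0$ are congruent modulo $(\sigma-1)^2$, so they are equal. Cancel them, divide by $(\sigma-1)^2$, and set $t=1$. We get
\[ \varepsilon=3R(1)+B(1)\not\equiv0\pmod3. \]
Hence $n=2g(c)-1$.

By Lemma \ref{lspace}, the exponents of $S$ span an interval of length at most $2n-4=6q-4$. Those of $G(t^q)S_0$ span an interval of length at least $2mq+3(q-1)$. So $m=1$, and $Y$ is a lens space. But Greene \cite[Theorem 1.1]{Gr} proved that $2g(c)-1<n$ whenever $S^3_n(c)$ is a lens space or a connected sum of lens spaces. This contradiction shows that $d=1$.

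Now $n=q$ and $t^q=\sigma$. Sort the terms of $\chi_{k_1}$ by their exponents modulo $n$. By Lemma \ref{skein}, at least $n-1$ of the $n$ parts are non-zero multiples of $\sigma-1+\sigma^{-1}$, so they are not monomials. At most $\varepsilon$ parts fail to be monomials, so $n-1\le\varepsilon$. Since $\varepsilon=1$ requires $n$ to be odd, we conclude that $n=1$.
\end{proof}

\begin{prop}\label{typeII}
Up to mirror image, at most two knots have a splitting of type (II), and they have $|a|=1$.
\end{prop}
\begin{proof}
By Lemma \ref{dq}, $|a|=1$ and $L=S^3$, so $k_0$ and $k_1$ are both knots in the homology sphere $Y=S^3_1(c)$. By Lemma \ref{lspace}, either $c$ is trivial, or it has genus one and $\Delta_c=t-1+t^{-1}$. The knots $c$ and $k_1$ have the same exterior.

We first show that $k_0$ and $k_1$ differ by a crossing change. As $q=1$, the thickened torus $Z[K]$ is the exterior of the Hopf link, and $Z$ is obtained from it by removing a vertical arc. So $Z$ is the exterior of a clasp in a ball $O\subset Y$. Measure slopes on $Q$ so that $K$ has slope $\infty$. Then $k_1\cap O$ is a rational tangle of slope $i+\frac12$ for some integer $i$. Replacing it by the tangle of slope $\infty$ gives $k_0$.

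These two tangles differ by a full twist along a disc in $O$ with boundary slope $i$. They also differ by a full twist along a disc with boundary slope $i+1$. One of these two slopes separates the boundary circles of $Q$ as $\lambda$ does, and we call the corresponding disc $\Pi$. It meets $k_0$ twice, with opposite signs. The ball $O$ is a regular neighbourhood of the arc $\eta\subset\Pi$ joining these two points. Thus $X$ is the exterior of $k_0\cup\eta$, and $K$ is a meridian of $\eta$.

Next we put $\eta$ on the fibre of $k_0$, by the argument of Scharlemann and Thompson \cite{ST}. If the exterior of $k_0\cup\partial\Pi$ is reducible, then $\partial\Pi$ lies in a ball in $X[K]$, and we can choose the fibre to miss it. Otherwise take a norm-minimising Seifert surface $\Sigma$ for $k_0$ in the complement of $\partial\Pi$. By \cite[Corollary 2.4]{Ga2}, it remains norm-minimising after all but at most one Dehn filling along $\partial\Pi$. So it has minimal genus for $k_0$ or for $k_1$. Hence it has genus one and is the fibre of $k_0$.

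In either case the fibre $\Sigma$ misses $\partial\Pi$, so $\Sigma\cap\Pi$ contains an arc joining the two points of $k_0\cap\Pi$. Such an arc is unique up to isotopy in $\Pi$, so we may assume that $\eta\subset\Sigma$.

If $\eta$ cut a disc off $\Sigma$, that disc would be a product disc in $X$ meeting two different sutures. This is impossible in a taut reduced sutured manifold which is not a product \cite[Section 2]{J2}. So $\eta$ is essential, and it is disjoint from a non-separating curve $\beta\subset\Sigma$.

The self-linking form of $\Sigma$ has discriminant $-3$, so it is $\pm(x^2+xy+y^2)$. The twist along $\eta$ changes the coefficient of $t$ in the Alexander polynomial by plus or minus the framing of $\beta$, which is non-zero. This coefficient is $1$ for $k_0$, and it is $0$ or $1$ for $k_1$. So it is $0$ for $k_1$. It follows that $c$ is trivial, $Y=S^3$, $k_0$ is a trefoil, and $\beta$ has framing $\pm1$. The sign of the twist is also determined.

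The fibre of a trefoil contains three curves of framing $\pm1$, and the monodromy permutes them transitively. Each determines $\eta$ up to isotopy. Hence the link $k_1\cup K\subset Y$ is unique up to mirror image. The original pair $(S^3,K)$ is obtained from it by an integral surgery on $k_1$, whose coefficient must be $+1$ or $-1$.
\end{proof}

\section{Applications of Propositions \ref{typeI} and \ref{typeII}}

\subsection{The knots $K_1$ and $K_3$}

Baldwin and Sivek \cite{BS} show that, for $K_2=15n_{43522}$, the manifold $M[K_2]$ is the exterior of the $(2,4)$ torus link, and the cocore of the $2$-handle lies in the cabling annulus. In our terms, $K_2$ has a splitting in which $X$ is a product and $W$ is a solid torus with sutures of winding number $2$. So its top group has dimension two over $\F$ as well as over $\Q$, and it equals $\F^2_{(0)}$. The knot $K_2$ is hyperbolic and is not a twist knot. Hence it is not a Whitehead double of any knot, trivial or not.

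\begin{lemma}\label{omega}
The curve $\omega$ on the Seifert surface of $K_2$ is unknotted.
\end{lemma}
\begin{proof}
Here $a=2$. If $V$ were a solid torus, the odd number $q$ would divide $4$, and $K_2$ would be a Whitehead double. So $q=11$ by Proposition \ref{pattern}. By \eqref{seifert}, $x(x-1)\equiv-2\pmod{11}$, so we may take $x=5$, and then $y=2$. The class $e+2f$ has self-linking $\pm(11-18+8)=\pm1$, so it is the class of $\omega$. It meets $\alpha_+=5e+11f$ once.

Surgery on $\omega$ with the surface framing is the Dehn filling of $M[K_2]$ along the two curves $\omega\times\{\pm1\}$. The manifold $M[K_2]$ is Seifert fibred over an annulus with one exceptional fibre, and $\alpha_\pm$ are regular fibres. One filling slope meets the fibre once and the other meets it three times. The result has two exceptional fibres and trivial homology, so it is $S^3$. By \cite{GL}, $\omega$ is unknotted.
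\end{proof}

\begin{lemma}\label{exotic}
For $j=1,3$, the knot $K_j$ is not a Whitehead double, and
\[ \HFK(K_j,1)\cong\F^2_{(0)}\oplus\F_{(m_j)}, \]
where $m_1=1$ and $m_3\in\{0,2\}$.
\end{lemma}
\begin{proof}
The knots $K_j$ and $K_2$ differ by a crossing change in the band. The oriented resolution bounds the annulus around $\omega$, so it is a Hopf link $\mathcal H$ by Lemma \ref{omega}. The skein sequence \cite{OSknots,OSskein} reads
\[ \HFK_m(K_+,1)\to\HFK_m(K_-,1)\to\HFK_{m-\frac12}(\mathcal H,1)\to\HFK_{m-1}(K_+,1), \]
and $\HFK(\mathcal H,1)$ is $\F_{(1/2)}$ or $\F_{(3/2)}$. So $\HFK(K_j,1)$ either has dimension one, or is $\F^2_{(0)}\oplus\F_{(m_j)}$ with $m_j\in\{0,1,2\}$. In either case $K_j$ has a unique genus-one Seifert surface, which contains $\omega$ as an unknotted curve of framing $\pm1$.

Suppose that $K_j=\Wh^\pm(C,n)$. This surface is then the plumbing of a Hopf band and an annulus with core $C$, and its self-linking form is $\pm(x^2+xy+jy^2)$. If $j=3$, the core of the Hopf band is the only curve of framing $\pm1$. If $j=1$ there are two more, each with winding number one around $C$. When $C$ is non-trivial these two are knotted. When $C$ is trivial, $K_1$ is a trefoil, and its monodromy permutes all three curves.

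So we may assume that $\omega$ is the core of the Hopf band. Undoing the twist then gives $K_2=\Wh^\pm(C,n')$ with $|n'-n|=1$, which is false. Thus $K_j$ is not a Whitehead double. In particular it is not fibred, and its top group has dimension three. The parity of $m_j$ follows from $a(K_j)=j$.
\end{proof}

\begin{lemma}\label{thick}
We have $m_3=2$.
\end{lemma}
\begin{proof}
It is enough to show that the top group of $K=K_3$ does not lie in a single degree. This property is unchanged by mirroring.

By Propositions \ref{split}, \ref{typeI} and \ref{typeII}, $K$ is the knot with $a=3$ and $q=5$. Let $\mu_V$ and $\mu_W$ be the meridians of the solid tori $V$ and $W$, oriented so that $\sigma=3\mu_V+5\mu_W$. Put $\nu=\mu_V+2\mu_W$. This slope meets $\sigma$ once, and $3\nu-\sigma=\mu_W$. Define
\[ Y_\infty=V(\nu),\qquad Y_i=V(i\nu-\sigma)\quad(0\le i\le3). \]
These are rational homology spheres, and $Y_3=S^3$. After mirroring if necessary, $Y_i$ is $i$-surgery on a knot in $Y_\infty$ disjoint from $F$, measured from the framing $\sigma$.

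In $Y_\infty$ the complement of $F$ is a product, so $\HFK(Y_\infty,K,1)=\F$. In $Y_0$ the surface $F$ compresses, so $\HFK(Y_0,K,1)=0$. Let $\Omega_i$ be the $2$-handle cobordism from $Y_i$ to $Y_\infty$ in the surgery exact triangle for $(Y_\infty,Y_{i-1},Y_i)$ \cite[Section 8]{OSknots}. Call a $\mathrm{Spin}^c$ structure on $\Omega_i$ \emph{effective} if it induces a non-zero map on $\HFK(\,\cdot\,,K,1)$. By exactness, $\Omega_1$ has an effective structure.

The $2$-handle cobordism from $Y_i$ to $Y_{i+1}$, followed by $\Omega_{i+1}$, is the blow-up of $\Omega_i$. We can choose generators $A_i$ of $H_2(\Omega_i;\Q)$ with $A_{i+1}=A_i+\mathcal E$, where $\mathcal E$ is the exceptional class.

Suppose that $\mathfrak s$ is effective on $\Omega_i$, with $\langle c_1(\mathfrak s),A_i\rangle=r$. By the blow-up formula, its two extensions with $\langle c_1,\mathcal E\rangle=\pm1$ induce the same map as $\mathfrak s$. By the composition law, their restrictions to $\Omega_{i+1}$ are effective. Their first Chern classes take the values $r\pm1$ on $A_{i+1}$.

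So $\Omega_3$ has effective structures on which $\langle c_1,A_3\rangle$ takes three values $r-2$, $r$ and $r+2$. Since the boundary of $\Omega_3$ consists of rational homology spheres, $A_3^2\ne0$. Hence $c_1^2$ is not the same for all three structures. The degree of each map is $c_1^2/4$ plus a constant, and the target is one-dimensional. Therefore $\HFK(K,1)$ is non-zero in at least two degrees.
\end{proof}

\subsection{Classification and detection}

\begin{proof}[Proof of Theorem \ref{main}]
The top groups in the table come from three sources. For the six Whitehead doubles we use \cite[Theorem 1.2]{He}. For $P(-3,5,5)$ we use \cite[Theorem 1.3]{OSmut}, whose sign convention we follow. For $K_1$ and $K_3$ we use Lemmas \ref{exotic} and \ref{thick}.

Mirroring replaces degree $m$ in the top group by $2-m$. So knots in different rows of the table are inequivalent, even up to mirror image. Lemma \ref{exotic} separates the knots which share a row.

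Conversely, let $K$ have genus one and $\dim\HFK(K,1)=3$. By Proposition \ref{split} it has a splitting of type (I) or (II). Up to mirror image, Proposition \ref{typeI} allows at most seven knots of the first type, and Proposition \ref{typeII} allows at most two of the second. The nine knots in the table therefore exhaust the possibilities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{detect}]
A knot with the same bigraded knot Floer homology as one of the stated knots has genus one and a three-dimensional top group. So it or its mirror image appears in the table. Among the seven groups in the table and their images under $m\mapsto2-m$, the only coincidence is that $\F^3_{(1)}$ is its own image. Each of the first five rows contains a single knot, and the corollary follows.
\end{proof}

\end{document}
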